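# A short proof of the seven-term formula for Kronecker coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishna, Rosas and Sundaram expressed the Kronecker coefficients of partitions of lengths at most 2, 2 and 4 as a signed sum of seven values of a vector partition function. We give a short proof. In a Laplace expansion of the alternant, a gap in the exponents of each term shows that only the two terms indexed by standard 2×2 tableaux can contribute. The accompanying upper bound by the atomic Kronecker coefficient then follows from one rearrangement. A separate short argument proves that bound for all lengths, as those authors conjectured.

## 1. The theorem and earlier work

Throughout, $\lambda,\mu,\nu$ are partitions of the same integer $N$, padded with zeros. The Kronecker coefficients are defined by

$$
s_\lambda[XY]=\sum_{\mu,\nu}g_{\mu,\nu,\lambda}\,s_\mu[X]\,s_\nu[Y], \tag{1}
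$$

where $s_\lambda$ is the Schur polynomial and $XY$ is the list of products $x_iy_j$. We write $[M]f$ for the coefficient of the monomial $M$ in $f$.

Let $p(k,r)$ be the number of ways to write $(k,r)\in\mathbb Z^2$ as a nonnegative integer combination of $(0,1),(1,0),(1,1),(1,2)$. Let

$$
F=\frac1{(1-x)(1-y/x)(1-y)(1-xy)}\in\mathbb Z((x))[[y]],
$$

expanded as a product of four geometric series.

**Theorem 1.** *Suppose that $\lambda$ has at most four parts, that $\mu$ and $\nu$ have at most two parts, and that $\nu_2\le\mu_2+2$. Put*

$$
\begin{aligned}
P_\lambda={}&y^{\lambda_3+\lambda_4}\bigl(x^{\lambda_2+\lambda_4}-x^{\lambda_2+\lambda_3+1}-x^{\lambda_1+\lambda_4+1}+x^{\lambda_1+\lambda_3+2}\bigr)\\
&+y^{\lambda_2+\lambda_4+1}\bigl(-x^{\lambda_3+\lambda_4-1}+x^{\lambda_2+\lambda_3+1}+x^{\lambda_1+\lambda_4+1}\bigr).
\end{aligned}
$$

*(a) We have $g_{\mu,\nu,\lambda}=[x^{\mu_2}y^{\nu_2}]\,P_\lambda F$. A monomial $x^iy^j$ of $P_\lambda$ makes a nonzero contribution to this coefficient if and only if $j\le\nu_2$ and $i+j\le\mu_2+\nu_2$.*

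*(b) Put $k=\nu_2-\lambda_3-\lambda_4$ and $r=\mu_2+\nu_2-\lambda_2-\lambda_3-2\lambda_4$. Put $\alpha=\lambda_1-\lambda_2+1$, $\beta=\lambda_2-\lambda_3+1$ and $\gamma=\lambda_3-\lambda_4+1$. Then*

$$
\begin{aligned}
g_{\mu,\nu,\lambda}={}&p(k,r)-p(k,r-\gamma)-p(k,r-\alpha)+p(k,r-\alpha-\gamma)\\
&-p(k-\beta,r)+p(k-\beta,r-\beta-\gamma)+p(k-\beta,r-\alpha-\beta).
\end{aligned} \tag{2}
$$

For $\nu_2\le\mu_2$, this is the main formula of Mishna, Rosas and Sundaram [MRS, Theorem 7]. They call the first term $\tilde g_{\mu,\nu,\lambda}=p(k,r)$ the *atomic Kronecker coefficient*, and they prove that it is an upper bound for $g_{\mu,\nu,\lambda}$ [MRS, Theorem 17]. They also define atomic coefficients for arbitrary lengths and conjecture the same bound there (see [MT, §1.2]).

### Earlier work

The only proof of the seven-term formula that I know of is the one in [MRS]. It lists the 24 monomials of a 4×4 alternant in four tables. It discards twelve of them by total degree and one by $y$-degree. Four more are then cancelled in pairs, using the closed form of $p$ on one of its chambers. Mishna and Trandafir describe the same reduction [MT, §3]. The proof of the upper bound in [MRS] rests on an appendix of seven lemmas, which compare values of $p$ chamber by chamber.

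There are other formulas for the same coefficients:

- Racah [Ra], Remmel and Whitehead [RW], and Rosas [Ro] gave closed formulas. Rosas starts from the same alternant and also tabulates its 24 monomials.
- Briand, Orellana and Rosas [BOR] gave quasipolynomial formulas on 74 chambers.
- Blasiak, Mulmuley and Sohoni [BMS] gave a positive formula using crystal bases, and Fei and Xue [FX] gave one using cluster algebras.

### What is new

1. **A simpler proof of Theorem 1 (§2).** It uses only the definition of a Schur polynomial as a quotient of alternants and Laplace's expansion. One observation about exponents, valid for all six Laplace terms at once, replaces the tables, the chamber formula and the cancellations. It also weakens the hypothesis $\nu_2\le\mu_2$ to $\nu_2\le\mu_2+2$, where the constant 2 is best possible.
2. **The upper bound without case analysis (§3).**
3. **The conjectured upper bound for all lengths (§4).** The method here is standard in Lie theory, and I claim only its application to the conjecture. Sections 2 and 3 do not depend on it.

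## 2. Proof of Theorem 1

**Step 1: the coefficient to extract.** This step is as in [Ro, MRS]. Every partition $\kappa=(\kappa_1,\kappa_2)$ of $N$ satisfies $(1-x)s_\kappa(1,x)=x^{\kappa_2}-x^{\kappa_1+1}$, with $\kappa_2\le N/2<\kappa_1+1$. So (1) gives

$$
g_{\mu,\nu,\lambda}=[x^{\mu_2}y^{\nu_2}]\,(1-x)(1-y)\,s_\lambda(1,x,y,xy).
$$

Put $l_i=\lambda_i+4-i$, so that $l_1>l_2>l_3>l_4$ and $\sum l_i=N+6$. Let $\Delta$ be the determinant whose $i$th row is $(1,\,x^{l_i},\,y^{l_i},\,(xy)^{l_i})$. Then $s_\lambda(1,x,y,xy)$ is $\Delta$ divided by the Vandermonde product

$$
(1-x)(1-y)(1-xy)(x-y)(x-xy)(y-xy)=x^2y\,(1-x)(1-y)/F.
$$

Hence

$$
g_{\mu,\nu,\lambda}=[x^{\mu_2+2}y^{\nu_2+1}]\,\Delta F. \tag{3}
$$

**Step 2: only standard tableaux contribute.** Laplace expansion along the first two columns gives

$$
\Delta=\sum\pm\,y^{c+d}\,(x^b-x^a)(x^d-x^c). \tag{4}
$$

The sum is over the six arrays $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with entries $l_1,\dots,l_4$ and decreasing rows: $a>b$ and $c>d$.

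*Claim. An array contributes to (3) only if its columns also decrease: $a>c$ and $b>d$.*

Let $H_t(x)$ be the coefficient of $y^t$ in $(1-x)F$. It is zero for $t<0$. For $t\ge0$ it is a sum of products of $t$ factors from $\{x^{-1},1,x\}$, so its exponents lie in $[-t,t]$. The contribution of an array is $\pm[x^{\mu_2+2}]\,QH_t$, where

$$
Q=\frac{(x^b-x^a)(x^d-x^c)}{1-x},\qquad t=\nu_2+1-c-d=a+b-\nu_1-5.
$$

We may divide $1-x$ into either factor of the numerator:

$$
Q=(x^b+\dots+x^{a-1})(x^d-x^c)=(x^d+\dots+x^{c-1})(x^b-x^a).
$$

The first expression shows that every exponent $e$ occurring in $QH_t$ satisfies

$$
e\le a+d-1+t=\nu_2+(a-c)\qquad\text{or}\qquad e\ge b+c-t=\nu_1+5-(a-c).
$$

The second shows that it satisfies

$$
e\le b+c-1+t=\nu_2+(b-d)\qquad\text{or}\qquad e\ge a+d-t=\nu_1+5-(b-d).
$$

So if $a<c$ or $b<d$, then $QH_t$ has no exponent in the interval $[\nu_2,\,\nu_1+5]$. This interval contains $\mu_2+2$, because $\nu_2\le\mu_2+2$ and $\mu_2\le N/2\le\nu_1$. The claim follows.

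**Step 3: the two remaining terms.** The only arrays with decreasing rows and columns are $\begin{pmatrix}l_1&l_2\\l_3&l_4\end{pmatrix}$ and $\begin{pmatrix}l_1&l_3\\l_2&l_4\end{pmatrix}$. Their signs in (4) are $+$ and $-$. The sum of their terms, divided by $x^2y$, is

$$
\begin{aligned}
&y^{\lambda_3+\lambda_4}(x^{\lambda_2}-x^{\lambda_1+1})(x^{\lambda_4}-x^{\lambda_3+1})
-y^{\lambda_2+\lambda_4+1}(x^{\lambda_3-1}-x^{\lambda_1+1})(x^{\lambda_4}-x^{\lambda_2+2})\\
&\qquad=P_\lambda-x^{\lambda_1+\lambda_2+3}\,y^{\lambda_2+\lambda_4+1}.
\end{aligned}
$$

For the monomials $x,\ y/x,\ y,\ xy$, the pairs ($y$-degree, total degree) are $(0,1),(1,0),(1,1),(1,2)$. Therefore

$$
[x^{\mu_2}y^{\nu_2}]\,x^iy^jF=p(\nu_2-j,\ \mu_2+\nu_2-i-j). \tag{5}
$$

Since $(1,0)$ and $(0,1)$ are among the four vectors, (5) is nonzero exactly when both arguments are nonnegative. The extra monomial above has total degree $\lambda_1+2\lambda_2+\lambda_4+4>N\ge\mu_2+\nu_2$, so it contributes nothing. This proves (a). Applying (5) to the seven monomials of $P_\lambda$, in order, gives (b). ∎

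**Remark.** The hypothesis cannot be weakened to $\nu_2\le\mu_2+3$. For $\lambda=\mu=(6)$ and $\nu=(3,3)$, the right side of (2) is

$$
p(3,3)-p(3,2)-p(2,3)+p(2,1)=6-4-5+2=-1.
$$

## 3. The upper bound for lengths 2, 2, 4

**Corollary 2.** *Under the hypotheses of Theorem 1, $g_{\mu,\nu,\lambda}\le p(k,r)$.*

*Proof.* Adding a part $(1,0)$ or $(0,1)$ to a vector partition is injective, so $p$ is weakly increasing in each argument. By (2),

$$
\begin{aligned}
p(k,r)-g_{\mu,\nu,\lambda}={}&\bigl[p(k,r-\alpha)-p(k,r-\alpha-\gamma)\bigr]\\
&+\bigl[p(k,r-\gamma)-p(k-\beta,r-\beta-\gamma)\bigr]\\
&+\bigl[p(k-\beta,r)-p(k-\beta,r-\alpha-\beta)\bigr].
\end{aligned}
$$

Each bracket is nonnegative, because $\alpha,\beta,\gamma>0$. ∎

This pairing is one of the two considered in [MRS]. The monotonicity of these partition functions is noted in [MT, §4].

## 4. The upper bound for all lengths

Fix $n,m\ge2$, and let $\mu,\nu,\lambda$ have at most $n,m,nm$ parts respectively. We first recall the general atomic coefficient.

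Let $X=(x_0,\dots,x_{n-1})$ and $Y=(y_0,\dots,y_{m-1})$, with $x_0=y_0=1$. As in [MRS], list the products $x_iy_j$ in the order

$$
Z=(1,x_1,\dots,x_{n-1};\ \ y_1,\dots,y_{m-1};\ \ x_1y_1,\dots,x_1y_{m-1};\ \dots;\ x_{n-1}y_1,\dots,x_{n-1}y_{m-1}).
$$

For a list $W=(w_1,w_2,\dots)$, write $W^\kappa=\prod_i w_i^{\kappa_i}$, and let $R(W)$ be the multiset of ratios $w_j/w_i$ with $i<j$. The lists $X$ and $Y$ are sublists of $Z$ that share only their first entry. We may therefore remove both $R(X)$ and $R(Y)$ from $R(Z)$. Call the remaining multiset $R$, and put

$$
F_{n,m}=\prod_{w\in R}\frac1{1-w},\qquad
\tilde g_{\mu,\nu,\lambda}=[X^\mu Y^\nu]\,Z^\lambda F_{n,m}. \tag{6}
$$

Up to a monomial factor, $F_{n,m}$ is the product of the Vandermonde determinants of $X$ and $Y$ divided by that of $Z$. So (6) is the atomic coefficient of [MRS, §4]. For $n=m=2$ we recover $F$ and $p(k,r)$.

The product of geometric series in (6) is well defined, and it generates a vector partition function [MRS, Theorem 26]. For completeness, here is their argument. Put $T=t_1\cdots t_{m-2}$ and substitute

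$$
x_i=s_1\cdots s_i\,T^i,\qquad y_j=s_0s_1\cdots s_{n-1}\,T^{n-1}\,t_1\cdots t_{j-1}\qquad(i,j\ge1).
$$

The ratios of consecutive entries of $Z$ become

$$
\frac{x_i}{x_{i-1}}=s_iT,\qquad \frac{y_1}{x_{n-1}}=s_0,\qquad \frac{y_{j+1}}{y_j}=t_j,\qquad \frac{x_iy_1}{x_{i-1}y_{m-1}}=s_i.
$$

All $n+m-2$ new variables occur among these ratios, so the substitution is invertible. Every element of $R$ is a nonempty product of these ratios, and so it is a nonconstant monomial with nonnegative exponents.

**Theorem 3.** *For all $n,m\ge2$ and all such $\mu,\nu,\lambda$, we have $g_{\mu,\nu,\lambda}\le\tilde g_{\mu,\nu,\lambda}$.*

We use complete reducibility, the fact that Schur polynomials are the irreducible polynomial characters of general linear groups, and the following two textbook facts [H, §§17.3, 20.2].

- **Highest weights.** Let $L$ be an irreducible polynomial representation of a product of general linear groups over $\mathbb C$, with highest weight vector $v$. Let $\mathfrak u$ be the strictly lower triangular subalgebra. Then $L=U(\mathfrak u)v=\mathbb Cv\oplus\mathfrak uL$.
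- **Poincaré–Birkhoff–Witt.** The enveloping algebra $U(\mathfrak u)$ is spanned by the ordered monomials in any ordered basis of $\mathfrak u$.

*Proof.* Order the standard basis of $\mathbb C^n\otimes\mathbb C^m$ according to $Z$, and let $\mathfrak n\subset\mathfrak{gl}_{nm}$ be the strictly lower triangular matrices. Let

$$
\mathfrak n'=\{A\otimes1+1\otimes B:\ A\in\mathfrak{gl}_n,\ B\in\mathfrak{gl}_m\text{ strictly lower triangular}\}.
$$

Increasing $i$ or $j$ moves $x_iy_j$ later in $Z$, so $\mathfrak n'\subset\mathfrak n$.

We take weights for the torus of matrices $\operatorname{diag}(X)\otimes\operatorname{diag}(Y)$ and write them as monomials. The weights of $\mathfrak n$ are $R(Z)$, and those of $\mathfrak n'$ are $R(X)$ together with $R(Y)$. Hence a basis of $\mathfrak n'$ extends to a basis of $\mathfrak n$ by weight vectors $u_1,\dots,u_D$ whose weights form the multiset $R$.

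Let $V$ be the irreducible $GL_{nm}$-module with character $s_\lambda$. By (1), its restriction to $GL_n\times GL_m$ contains $g_{\mu,\nu,\lambda}$ copies of the irreducible module indexed by $(\mu,\nu)$. Each copy contributes one dimension to $V/\mathfrak n'V$, of weight $X^\mu Y^\nu$. This monomial determines $(\mu,\nu)$, since $|\mu|=|\nu|=N$. So the weight space of $V/\mathfrak n'V$ of weight $X^\mu Y^\nu$ has dimension $g_{\mu,\nu,\lambda}$.

On the other hand, $V=U(\mathfrak n)v$, where the highest weight vector $v$ has weight $Z^\lambda$. Apply Poincaré–Birkhoff–Witt with the basis of $\mathfrak n'$ written on the left. It shows that $V/\mathfrak n'V$ is spanned by the images of the vectors

$$
u_1^{e_1}\cdots u_D^{e_D}\,v\qquad(e_1,\dots,e_D\ge0).
$$

By (6), exactly $\tilde g_{\mu,\nu,\lambda}$ exponent tuples give the weight $X^\mu Y^\nu$. The same weight space therefore has dimension at most $\tilde g_{\mu,\nu,\lambda}$. ∎

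This is the classical argument that bounds a weight multiplicity by Kostant's partition function, carried out modulo $\mathfrak n'$. Partition functions of this kind are familiar from the restriction of Verma modules [K, MS].
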